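\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\W}{\mathbf{W}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{The Asymptotic Capacity of Symmetric Private Polynomial Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study symmetric Private Polynomial Computation (PPC) of degree $G$ on $M$ files held by $N$ servers under an $X$-secure $(N,K+X)$ MDS code, with $T$ colluding, $B$ Byzantine and $U$ unresponsive servers. Put $s=G(K+X-1)+T$ and $E=N-U-2B-s$. Zhu, Yan, Tang and Li achieved PPC rate $E/(N-U)$ and secrecy rate $s/E$. They conjectured that their scheme is optimal and asked for the least possible common randomness. We answer both questions as $M\to\infty$. The capacity tends to $\max\{E,0\}/(N-U)$, with no linearity assumption on queries, answers or decoding. The converse covers every linear storage code and every code that treats the files separately. For $E\ge1$, the least secrecy rate is $s/E$ if $X=0$, but it is zero if $X\ge1$. For $G=1$ the converse covers all storage codes and proves the conjectured asymptotic capacity of private information retrieval from MDS coded, colluding servers. For finite $M$ the conjecture fails: whenever $K+X\ge2$ and $E\geq1$, we achieve a rate strictly above $E/(N-U)$ for every candidate set.
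\end{abstract}
\begin{IEEEkeywords}
Private information retrieval, symmetric private polynomial computation, capacity, common randomness, Lagrange encoding.
\end{IEEEkeywords}

\section{Introduction}
A user who computes on remotely stored data may want to keep the computation secret from the servers. Private computation \cite{MM,SJpc} formalizes this task. It extends Private Information Retrieval (PIR) \cite{Chor}, where the function simply selects a file. A scheme is judged mainly by its rate, the number of function values obtained per downloaded symbol, and the supremum of the rates is the capacity. In the symmetric version the user must learn nothing beyond the function values. The servers then share random symbols, and the number of these per function value is the secrecy rate.

Private Polynomial Computation (PPC) from Maximum Distance Separable (MDS) coded storage was developed by Karpuk \cite{Karpuk}, Obead \emph{et al.} \cite{Obead}, and Raviv and Karpuk \cite{RK}. The best general scheme known to us is that of Zhu, Yan, Tang and Li \cite{Zhu}, which uses Lagrange encoding \cite{LCC}. It handles polynomials of degree $G$, an $X$-secure $(N,K+X)$ code, and $T$ colluding, $B$ Byzantine and $U$ unresponsive servers. Throughout, we write
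\begin{equation}\label{eq:par}
d=K+X-1,\qquad s=Gd+T,\qquad N'=N-U-2B,\qquad E=N'-s.
\end{equation}
For $E\ge1$ and $q\ge N+\max\{K,E\}$, their scheme over $\Fq$ has PPC rate $E/(N-U)$ and secrecy rate $s/E$. Their paper closes with two problems: to prove that the scheme is optimal, and to find the least amount of common randomness.

The first problem is not settled even for PIR, where $G=1$. Freij-Hollanti \emph{et al.} \cite{FGHK}, Tajeddine \emph{et al.} \cite{Taj}, and Jia and Jafar \cite{JJ} conjectured, in their respective settings, that $E/(N-U)$ is the limit of the PIR capacity as the number $M$ of files grows. Unrestricted converses are known in cases with $K=1$ \cite{BUbyz,JSJ}, or with $T=1$ and $X=0$ \cite{BUcoded,SZ}. For general $K$ and $T$, the converses of Wang and Skoglund \cite{WS}, Holzbaur \emph{et al.} \cite{Holz}, and Sun and Zhang \cite{SZ} concern linear schemes with further restrictions. Such restrictions matter for finite $M$ \cite{SJconj,STXZ}, as does joint encoding of the files \cite{Xu}. For higher degree, the closest converse is due to Fosli \emph{et al.} \cite{FIKW}. They proved the bound $1-GX/N$ for linear homomorphic secret sharing, and showed that nonlinear decoding with a small error probability can exceed it.

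This paper makes three contributions.
\begin{enumerate}
\item \emph{Asymptotic capacity.} If all polynomials of degree at most $G$ are candidates, every scheme has rate at most $\max\{E,0\}/(N-U)+o(1)$ as $M\to\infty$ (Theorem \ref{thm:conv}). The storage may be any linear code, even one that mixes files, or any code that treats the files separately, even a nonlinear one. For $G=1$ the storage is unrestricted and the files themselves suffice as candidates. This proves the asymptotic PIR conjectures above.
\item \emph{Least common randomness.} For $X=0$, the secrecy rate $s/E$ is asymptotically optimal (Theorem \ref{thm:conv}). For $X\ge1$, we lower it for every $M$ at the same PPC rate and field size. It can be made arbitrarily small once $M\ge Ks/E$ (Theorem \ref{thm:ach}).
\item \emph{Higher rates for finite $M$.} If $K+X\ge2$, the rate of \cite{Zhu} is strictly exceeded for every candidate set (Theorem \ref{thm:ach}). Thus the limit in $M$ cannot be removed. For symmetric PIR with $T=1$ and $X=B=U=0$, such a gain was found by Wang, Sun and Skoglund \cite{WSS}.
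\end{enumerate}

Section \ref{sec:model} gives the model. Section \ref{sec:schemes} constructs three schemes, which Section \ref{sec:perf} analyses. Section \ref{sec:conv} proves the converse and is independent of the constructions. Section \ref{sec:comp} compares the results with earlier ones, and Section \ref{sec:concl} concludes.

We use the following notation.
\begin{itemize}
\item $[n]=\{1,\dots,n\}$, and $A_\Gamma=(A_n)_{n\in\Gamma}$. We abbreviate $\Gamma\setminus\{n\}$ to $\Gamma\setminus n$.
\item $\Fq[\alpha]_{<t}$ is the space of polynomials of degree less than $t$, and $\odot$ is the entrywise product.
\item Random variables have finite ranges, and entropies are to base $q$.
\end{itemize}

\section{System Model}\label{sec:model}
We use the model of \cite{Zhu}, with $G,T,N'\ge1$ and $N\ge\max\{K+X,T\}$. The files $\W=(\W^{(1)},\dots,\W^{(M)})$ are independent uniform $L\times K$ matrices over $\Fq$, where the scheme chooses $L$. An element of $[L]\times[K]$ is called a \emph{position}. Server $n$ stores $\y_n$, subject to two constraints.
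\begin{itemize}
\item \textbf{MDS Property:} $H(\y_n)=ML$, and $H(\W|\y_\Gamma)=0$ whenever $|\Gamma|=K+X$.
\item \textbf{$X$-Security:} $I(\W;\y_{\mathcal X})=0$ whenever $|\mathcal X|=X$.
\end{itemize}
The storage is \emph{linear} if $\W$ and all $\y_n$ are $\Fq$-linear functions of one uniform vector, such as the vector of all file and noise symbols. It is \emph{file-by-file} if $\y_n=(y_{1,n},\dots,y_{M,n})$ and the tuples $(\W^{(m)},y_{m,1},\dots,y_{m,N})$ are independent over $m$. The codes used for PPC in \cite{Karpuk,Obead,RK,Zhu} have both properties.

The candidates $\phi^{(1)},\dots,\phi^{(P)}\in\Fq[x_1,\dots,x_M]$ have degree at most $G$ and span a space of dimension $F$. Applying $\phi^{(u)}$ to the files at each position gives an $L\times K$ matrix $\V^{(u)}$. The user draws $\theta$ uniformly from $[P]$ and sends queries $\q=(\q_1,\dots,\q_N)$. The servers share randomness $\cF$, and the three objects $(\theta,\q)$, $\cF$ and $(\W,\y_{[N]})$ are independent. The truthful answer $A_n$ is a function of $(\q_n,\y_n,\cF)$. We write $\q^{(u)}$ and $A_n^{(u)}$ for the queries and answers given $\theta=u$. A scheme must satisfy the following.
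\begin{itemize}
\item \textbf{Correctness:} The user always recovers $\V^{(\theta)}$ if at most $U$ answers are missing and at most $B$ others are altered arbitrarily.
\item \textbf{User-Privacy:} The law of $\q^{(u)}_{\mathcal T}$ does not depend on $u$ whenever $|\mathcal T|\le T$.
\item \textbf{Server-Privacy:} $I(\W;A^{(u)}_{[N]},\q^{(u)}\,|\,\V^{(u)})=0$ for every $u$.
\end{itemize}
The PPC rate and the secrecy rate are
\[
R_p=\frac{LK}{D},\qquad R_s=\frac{H(\cF)}{LK},\qquad\text{where } D=\max_{|\mathcal U|=U}\sum_{n\notin\mathcal U}H(A_n).
\]

\begin{Remark}
As in the scheme of \cite{Zhu}, queries do not depend on earlier answers, so $\q_n$ and $A_n$ collect all rounds. Our schemes decode correctly when the faulty servers change between rounds, while the converse uses only fixed faulty sets. Also as in \cite{Zhu}, server-privacy concerns one computation, and Byzantine answers are assumed to disclose nothing beyond the truthful ones.
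\end{Remark}

\section{Schemes Based on Lagrange Encoding}\label{sec:schemes}
We first recall the construction of \cite{Zhu} in a convenient form, and then modify it in three ways. We repeatedly use the fact that the values of a uniform element of $\Fq[\alpha]_{<t}$ at $t$ distinct points are independent, are uniform, and determine it.

\subsection{Public Elements and Storage}
Fix $b\ge K$ and distinct field elements $\alpha_1,\dots,\alpha_N$ and $\beta_j$, $j\in\mathbb Z_b$. Let $b$ divide $L$. Position $(\ell,k)$ is assigned the point $\beta_{\ell+k}$. For each row $\ell$ and file $m$, independently choose $\varphi^{(m)}_\ell$ uniformly among the polynomials of degree at most $d$ with
\[
\varphi^{(m)}_\ell(\beta_{\ell+k})=\W^{(m)}_{\ell,k},\qquad k\in[K].
\]
Server $n$ stores all values $\varphi^{(m)}_\ell(\alpha_n)$. The fact above gives the MDS property and $X$-security.

Each point $\beta_j$ is assigned to equally many positions, so the positions can be listed with their points running cyclically. If $e\le b$ divides $LK$, cutting this list gives groups of $e$ positions with distinct points.

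\subsection{The Basic Round}
A round with parameters $(g,t)$ treats one group of $e=N'-gd-t\geq1$ positions. Let the $i$-th position have point $\gamma_i$, and let $\boldsymbol\varphi_i$ be the vector of the $M$ storage polynomials of its row. Its data vector is $\mathbf w_i=\boldsymbol\varphi_i(\gamma_i)$. The servers know polynomials $f_{i,1},\dots,f_{i,F}$ of degree at most $g$, and the user holds $(c_1,\dots,c_F)\in\Fq^F$.

The user chooses independent polynomials $\rho_{i,j}\in\Fq[\alpha]_{<e+t}$, uniform subject to $\rho_{i,j}(\gamma_i)=c_j$ and $\rho_{i,j}(\gamma_{i'})=0$ for $i'\ne i$. Server $n$ receives all $\rho_{i,j}(\alpha_n)$ and returns $\zeta(\alpha_n)$, where
\begin{equation}\label{eq:zeta}
\zeta=\sum_{i,j}\rho_{i,j}\,f_{i,j}(\boldsymbol\varphi_i)+\Pi\mu,\qquad \Pi=\prod_{i\in[e]}(\alpha-\gamma_i).
\end{equation}
We call $\mu\in\Fq[\alpha]_{<gd+t}$ the \emph{mask}.

\begin{Lemma}[after \cite{Zhu}]\label{lem:round}
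The queries of any $t$ servers are jointly uniform. Despite $B$ errors and $U$ erasures, the user recovers $\zeta(\gamma_i)=\sum_jc_jf_{i,j}(\mathbf w_i)$ for all $i$. If $\mu$ is uniform and the rest of \eqref{eq:zeta} is fixed, then $\zeta$ is uniform among the elements of $\Fq[\alpha]_{<N'}$ with these $e$ values.
\end{Lemma}
\begin{IEEEproof}
The first claim follows from the fact above. Since $\deg\zeta<e+t+gd=N'$, the answers lie in a Reed--Solomon code of distance $2B+U+1$. Finally, $\Pi\mu$ ranges over all elements of $\Fq[\alpha]_{<N'}$ that vanish at the $\gamma_i$.
\end{IEEEproof}

Fix a basis $f_1,\dots,f_F$ of the span of the candidates and write $\phi^{(\theta)}=\sum_jc_jf_j$. A \emph{standard round} has $(g,t)=(G,T)$ and $f_{i,j}=f_j$, so that $e=E$. Standard rounds with independent masks from $\cF$ give the rates of \cite{Zhu}.

\subsection{Scheme 1: Omitting Answers to Zero Queries}
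Without server-privacy, a zero query needs no answer, a saving familiar from PIR \cite{TSC}. The mask in \eqref{eq:zeta} destroys this saving. We restore it for $Gd$ servers at a time.

Let $d,E\ge1$, $b=\max\{K,E\}$ and $L=bENq^{EFT}$. Split the rows into $q^{EFT}$ blocks of $bEN$ consecutive rows, and divide all blocks into standard rounds in the same way. Corresponding rounds of the blocks form a \emph{batch}. They use the same points $\gamma_i$, so they have the same $q^{EFT}$ possible tuples $(\rho_{i,j})$. The user employs each tuple once in the batch, in a uniformly random order chosen independently for each batch.

Assign to each of the $KbN$ batches a set $\mathcal Z$ of $Gd$ servers, using the $N$ cyclic shifts of $[Gd]$ equally often. In each round of the batch replace \eqref{eq:zeta} by
\begin{equation}\label{eq:zeta1}
\zeta=\sum_{i,j}\rho_{i,j}\big(f_j(\boldsymbol\varphi_i)+\sigma_{i,j}\big)+\Pi\,\mu'\prod_{n\in\mathcal Z}(\alpha-\alpha_n).
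\end{equation}
Here $\mu'$ is uniform in $\Fq[\alpha]_{<T}$, and $\sigma_{i,j}$ is uniform among the polynomials of degree at most $Gd$ that vanish at $\gamma_i$. All are fresh parts of $\cF$. If $n\in\mathcal Z$ receives the zero query in a round, then $\zeta(\alpha_n)=0$. The server omits this symbol and the user fills it in.

\subsection{Scheme 2: Masks From the Storage Noise}
Jia, Sun and Jafar \cite{JSJ} observed, in a special case with $K=G=1$, that storage noise can also provide server-privacy. For nonlinear candidates, the difficulty is that a mask made from this noise need not be independent of the term it should hide. We therefore mask each block of rows with the noise of the next block.

Let $X,E\ge1$, $b=\max\{K+1,E\}$, and
\begin{equation}\label{eq:nu}
\nu=K+\left\lceil\frac{s-K}{X}\right\rceil\le s.
\end{equation}
The \emph{type} of $\varphi_\ell^{(m)}$ is $\ell\bmod b$. A \emph{kit} of type $\ell$ consists of $\nu$ different storage polynomials: $p_0,\dots,p_{\nu-K-1}$ of type $\ell$, and $p'_k$ of type $\ell+k$ for each $k\in[K]$. It defines the mask
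\begin{equation}\label{eq:kit}
\mu=\sum_{a=0}^{\nu-K-1}\alpha^{\min\{aX,\;s-K-X\}}p_a+\sum_{k\in[K]}p'_k\ \in\ \Fq[\alpha]_{<s}.
\end{equation}
Server $n$ can compute $\mu(\alpha_n)$ from its own storage.

Take $\tau$ blocks of $bE\nu$ consecutive rows. Each block needs $Kb\nu$ standard rounds. It contains $ME\nu$ storage polynomials of each type, which we divide into $MEb$ disjoint kits, $ME$ of each type. For $j<\tau$, mask as many rounds of block $j$ as possible with different kits of block $j+1$. All other rounds use fresh masks from $\cF$.

\begin{Remark}\label{rem:inf}
If $q=N+K$ and $E\le K$, the field has one element too few. In that case take $\alpha_N=\infty$, where the value at $\infty$ of an element of $\Fq[\alpha]_{<t}$ is its coefficient of $\alpha^{t-1}$. The interpolation fact remains true. Server $N$ obtains $\zeta(\infty)$ as $\sum_{i,j}\rho_{i,j}(\infty)\bar f_j(\boldsymbol\varphi_i(\infty))+\mu(\infty)$, where $\bar f_j$ is the homogeneous part of $f_j$ of degree $G$. Thus $q\ge N+\max\{K,E\}$ suffices.
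\end{Remark}

\subsection{Scheme 3: Lowering the Degree}
This scheme reveals a padded copy of the input, as in Beaver's circuit randomization \cite{Beaver}. Suppose $N'-d\ge1$ and $E+d\ge1$. Take $b=N$ and $L=N(N'-d)(E+d)$. For each position, with data vector $\mathbf w$, the servers share an independent uniform vector $\mathbf r\in\Fq^M$. All rounds use fresh masks from $\cF$.

First, for each $m\in[M]$, rounds with $(g,t)=(1,0)$ and the single polynomial $x_m+r_m$ deliver the $m$-th entry of $\mathbf w+\mathbf r$. Second, rounds with $(g,t)=(G-1,T)$ and the polynomials $f_j(\mathbf x+\mathbf r)-f_j(\mathbf x)$ deliver
$\phi^{(\theta)}(\mathbf w+\mathbf r)-\phi^{(\theta)}(\mathbf w)$.
The user subtracts this from $\phi^{(\theta)}(\mathbf w+\mathbf r)$. The queries for both parts are sent together.

\subsection{Illustrative Example}
Take the parameters $(N,K,X,G,M,T,B,U)=(21,4,2,2,2,2,1,1)$ of the example in \cite{Zhu}, where $R_p=3/10$ and $R_s=2$. Here $s=12$, $E=b=6$ and $\nu=8$, and \eqref{eq:kit} reads
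\[
\mu=p_0+\alpha^2p_1+\alpha^4p_2+\alpha^6p_3+p'_1+p'_2+p'_3+p'_4.
\]
A block needs $192$ masks and supplies $72$ kits. Scheme 2 therefore keeps $R_p=3/10$ while $R_s\to5/4$ as $\tau\to\infty$. With six files a block supplies $216$ kits, and $R_s\to0$.

\section{Feasibility and Performance of the Schemes}\label{sec:perf}
\begin{Lemma}\label{lem:kit}
Given the files, the mask \eqref{eq:kit} is uniform on $\Fq[\alpha]_{<s}$.
\end{Lemma}
\begin{IEEEproof}
Put $\Pi_{\ell,j}=\prod_{k\in[j]}(\alpha-\beta_{\ell+k})$. Given the files, the storage polynomials are independent, and one of type $\ell$ is uniform on a coset of $\Pi_{\ell,K}\Fq[\alpha]_{<X}$. So $\mu$ is uniform on a coset of a subspace $\mathcal H\subseteq\Fq[\alpha]_{<s}$.

The exponents in \eqref{eq:kit} rise from $0$ to $s-K-X$ in steps of at most $X$. Hence $\mathcal H$ contains $\Pi_{\ell,K}\Fq[\alpha]_{<s-K}$. It also contains $\Pi_{\ell+1,K},\dots,\Pi_{\ell+K,K}$. Now
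\[
\Pi_{i,j}-\Pi_{i+1,j}=(\beta_{i+j+1}-\beta_{i+1})\,\Pi_{i+1,j-1},
\]
and the scalar is nonzero for $1\le j\le K<b$. Repeated differences show that $\mathcal H$ contains a polynomial of each degree $0,\dots,K$. Division by $\Pi_{\ell,K}$ with remainder gives $\mathcal H=\Fq[\alpha]_{<s}$.
\end{IEEEproof}

\begin{Theorem}\label{thm:ach}
For every $M$ and every candidate set, the three schemes meet all conditions of Section \ref{sec:model} and achieve the following.
\begin{enumerate}
\item If $E\ge1$, $K+X\ge2$ and $q\ge N+\max\{K,E\}$, Scheme 1 has
\[
R_p\ge\frac{E}{N-U}\left(1-\frac{Gd}{N}\,q^{-EF}\right)^{-1}>\frac{E}{N-U}.
\]
\item If $E\ge1$, $X\ge1$ and $q\ge N+\max\{K,E\}$, then for every $\tau\geq1$, Scheme 2 has
\[
R_p\ge\frac{E}{N-U},\qquad R_s\le\frac sE\left(\max\Big\{0,\,1-\frac{ME}{K\nu}\Big\}+\frac1\tau\right).
\]
\item If $N'>d$, $E+d\ge1$ and $q\ge2N$, Scheme 3 has
\[
R_p\ge\frac1{N-U}\left(\frac{M}{N'-d}+\frac1{E+d}\right)^{-1}.
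\]
\end{enumerate}
\end{Theorem}
\begin{IEEEproof}
For server-privacy it suffices to show that, given $\theta$, the queries and the files, the law of the answers depends on the files only through $\V^{(\theta)}$.

\subsubsection*{Scheme 1}
The polynomial \eqref{eq:zeta1} has degree less than $N'$ and takes the value $\phi^{(\theta)}(\mathbf w_i)$ at $\gamma_i$. This gives correctness. For any $T$ servers, the map from $(\rho_{i,j})$ to their queries is a bijection onto $\Fq^{EFT}$. In each batch they therefore see all of $\Fq^{EFT}$ in uniformly random order, whatever $\theta$ is.

Fix the queries and the storage. In one round, the values $\sigma_{i,j}(\alpha_n)$ with $n\in\mathcal Z$ are independent and uniform. So the values $\zeta(\alpha_n)$, $n\in\mathcal Z$, are independent, and each is zero or uniform according as the query is zero or not. Given the $\sigma_{i,j}$, the polynomial $\mu'$ makes $\zeta$ uniform subject to these values and the values $\zeta(\gamma_i)$. Different rounds use independent randomness, so server-privacy follows.

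A server belongs to $\mathcal Z$ in a fraction $Gd/N$ of the batches. Its query is zero in exactly a fraction $q^{-EF}$ of the rounds of each batch. It thus sends exactly $\frac{LK}{E}(1-\frac{Gd}{N}q^{-EF})$ symbols.

\subsubsection*{Scheme 2}
Lemma \ref{lem:round} gives correctness, user-privacy and the PPC rate. Fix the files, the queries, the storage polynomials of blocks $1,\dots,j$, and the masks taken from $\cF$ for blocks $1,\dots,j-1$. This determines all answers for blocks before $j$, and the first sum in \eqref{eq:zeta} for each round of block $j$. By Lemma \ref{lem:kit}, the masks of block $j$ are still independent and uniform. Its answer polynomials are therefore independent and uniform subject to the desired values. Induction on $j$ gives server-privacy.

The last block takes all its masks from $\cF$. Every other block takes a fraction $\max\{0,1-ME/(K\nu)\}$ of them from $\cF$. Each such mask costs $s$ symbols and serves $E$ positions.

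\subsubsection*{Scheme 3}
Correctness and user-privacy follow from Lemma \ref{lem:round}. By the same lemma, given the queries, the law of the answers depends on the storage and the pads only through the values $\mathbf w+\mathbf r$ and $\phi^{(\theta)}(\mathbf w)$. The former are jointly independent of the files, which gives server-privacy. Each server sends $MLK/(N'-d)+LK/(E+d)$ symbols.
\end{IEEEproof}

\begin{Remark}
For $X\ge1$, run Scheme 1 on a small fraction of the rows and Scheme 2 on the rest. The PPC rate is then strictly higher, and the secrecy rate strictly lower, than in \cite{Zhu}, over the same field.
\end{Remark}

\section{Converse Bounds}\label{sec:conv}
Call a candidate set \emph{rich} if it contains every signed sum of multilinear degree-$G$ monomials on pairwise disjoint sets of variables. The set of all polynomials of degree at most $G$ is rich. We treat three cases, each with its own error term $\varepsilon_M$.
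\begin{itemize}
\item[C1.] The storage is file-by-file and the candidate set is rich; $\varepsilon_M=M^{-1/(G+3)}$.
\item[C2.] The storage is linear and the candidate set is rich; $\varepsilon_M=M^{-1/(2G+7)}$.
\item[C3.] The storage is arbitrary, $G=1$, and $x_1,\dots,x_M$ are candidates; $\varepsilon_M=\log\log M/\log M$.
\end{itemize}
In this section, $C$ and all implied constants depend only on $N$ and $G$. In particular, they do not depend on $L$ or $q$.

We show that, for some candidate, the answers of any $s$ servers say almost nothing about the desired values. The idea for C1 and C2 is to run the scheme on a grid of $r^{G+1}$ correlated instances. One direction of the grid changes the request and leaves the queries of $T$ servers fixed. Each of the other $G$ directions changes some files and leaves the storage of $d$ servers fixed. Each server of either kind produces only $r^G$ answers, too few to be informative about $r^{G+1}$ instances.

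The hard candidates are signed versions of the generalized inner product of Babai, Nisan and Szegedy \cite{BNS}. The counting is in the spirit of lower bounds for simultaneous messages \cite{BGKL}. Multiparty communication bounds were applied to homomorphic secret sharing in \cite{BGILT}.

\subsection{Preliminary Lemmas}
Put $h_n=H(A_n^{(u)}|\q_n^{(u)})=H(A_n^{(u)}|\q^{(u)})$ and $h=\sum_nh_n$. By user-privacy, $h_n$ does not depend on $u$. Averaging over $\mathcal U$ gives
\begin{equation}\label{eq:D}
D\ge(N-U)h/N.
\end{equation}
The first lemma is standard; for its second part see \cite{BUbyz,Holz}.

\begin{Lemma}\label{lem:basic}
The contents of any $d+1$ servers are mutually independent. The queries $\q^{(u)}$ and any $N'$ truthful answers determine $\V^{(u)}$.
\end{Lemma}
\begin{IEEEproof}
Let $|\Gamma|=d+1$ and $n\in\Gamma$. Apply $X$-security to $X$ servers of $\Gamma\setminus n$ and the storage bound to the other $K-1$. This gives
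\[
H(\y_n|\y_{\Gamma\setminus n})\ge H(\W|\y_{\Gamma\setminus n})\ge MLK-(K-1)ML=H(\y_n).
\]
For the second claim, suppose two realizations with the same queries agree in $N'$ answers. Erase $U$ of the other answers. Take $B$ of the remaining $2B$ from each realization. The user could receive the resulting word in either realization, so the desired values agree.
\end{IEEEproof}

For $\xi,Z$ with values in $\Fq^\lambda$ and any random variable $O$, define
\[
\delta(\xi;Z|O)=H(\xi+Z|O)-H(Z|O)=I(\xi;\xi+Z,O),
\]
where $\xi$ is always replaced by a copy independent of $(Z,O)$. We omit $O$ when it is constant. A small value means that $Z$ hides $\xi$ well. Parts (a) and (b) below are the inequality of Kaimanovich and Vershik \cite{KV}.

\begin{Lemma}\label{lem:delta}
The following hold for variables in $\Fq^\lambda$ and every integer $t\ge1$.
\begin{itemize}
\item[(a)] If $Z'$ is independent of $(Z,O)$, then $\delta(\xi;Z+Z'|O)\le\delta(\xi;Z|O)$.
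\item[(b)] If the $\xi_i$ are independent, then $\delta(\sum_i\xi_i;Z|O)\le\sum_i\delta(\xi_i;Z|O)$.
\item[(c)] If the $Z_i$ are independent, then $\delta(\sum_i\xi_i;\sum_iZ_i)\le\sum_i\delta(\xi_i;Z_i)$ for \emph{every} joint law of the $\xi_i$.
\item[(d)] If $\eta$ is a sum of $t$ independent copies of $\xi$, then $\delta(\xi;\eta)\le\lambda/t$.
\item[(e)] For any finite independent family $(\chi_i)$ there is a set $J$ of at most $t$ indices such that $\delta(\chi_i;\sum_{j\in J}\chi_j)\le\lambda/t$ for all $i\notin J$.
\end{itemize}
\end{Lemma}
\begin{IEEEproof}
Part (a) is data processing. For (b), add the $\xi_i$ one at a time and use (a). For (c), data processing bounds the left side by
\[
I\big((\xi_i)_i;(\xi_i+Z_i)_i\big)=H\big((\xi_i+Z_i)_i\big)-\sum_iH(Z_i),
\]
and entropy is subadditive. For (d), the entropy increments of the partial sums are nonincreasing by (a), and they total at most $\lambda$. For (e), start with $J=\emptyset$ and add a violating index as long as one exists. Each step raises the entropy of the sum by more than $\lambda/t$.
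\end{IEEEproof}

The next lemma gives C1 and C2 a common form. It is proved in the Appendix.

\begin{Lemma}\label{lem:sep}
Let the storage be file-by-file or linear, and let $1\le m_0\le M/2$. There are a set $\cM$ of $m_0$ files, a set $\Omega$ of positions, and a representation of $(\W,\y_{[N]})$ as a function of independent variables $z_0$ and $(z_m)_{m\in\cM}$, with the following properties.
\begin{itemize}
\item[(i)] $|\Omega|=LK$ for file-by-file storage, and $|\Omega|\ge(1-Cm_0^2/M)LK$ for linear storage.
\item[(ii)] For $m\in\cM$, the restriction $w_m$ of $\W^{(m)}$ to $\Omega$ is a function of $z_m$. There are functions $y_{m,n}$ of $z_m$ such that $\y_n$ is a function of $z_0$ and $(y_{m,n})_{m\in\cM}$.
\item[(iii)] For a set $\Delta$ of $d$ servers, let $\mathcal L_{m,\Delta}$ be the law of the difference of two copies of $w_m$ drawn independently given $y_{m,\Delta}$. For every $m\in\cM$ and every set $\Gamma$ of $d+1$ servers, there are jointly distributed $\psi_n\sim\mathcal L_{m,\Gamma\setminus n}$, $n\in\Gamma$, whose sum is uniform on $\Fq^\Omega$.
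\end{itemize}
\end{Lemma}

\subsection{The Answers of $s$ Servers}
\begin{Lemma}\label{lem:key}
Let $r\ge2$ be an integer. Assume $M\ge Cr^{G+3}$ in case C1, $M\ge Cr^{2G+7}$ in case C2, or $M\ge r^{r+1}$ in case C3. Then every scheme with user-privacy has a candidate $u$ such that
\begin{equation}\label{eq:key}
H\big(\V^{(u)}\,\big|\,A^{(u)}_\cS,\q^{(u)}\big)\ge LK-\frac{C(LK+h)}{r}\qquad\text{for all }\cS\subseteq[N]\text{ with }|\cS|\le s.
\end{equation}
\end{Lemma}
\begin{IEEEproof}
Write $O_u=(A^{(u)}_\cS,\q^{(u)})$ and $\df(u,\cS)=LK-H(\V^{(u)}|O_u)\ge0$. We find a family of candidates, not depending on $\cS$, on which $\df(u,\cS)$ has average $O((LK+h)/r)$ for each $\cS$. Summing over the at most $2^N$ sets $\cS$ and taking the best $u$ then proves the lemma. Steps 1--4 treat C1 and C2.

\subsubsection*{Step 1. Choice of the candidates}
A \emph{pattern} is a tuple $\pi=(\Delta_1,\dots,\Delta_G)$ of sets of $d$ servers. Let $c=\binom Nd^G$ be the number of patterns, and put $t=r^{G+2}$. Apply Lemma \ref{lem:sep} with $m_0=rG(2^Gct+1)$. The assumption on $M$ ensures that $\lambda=|\Omega|\ge(1-1/r)LK$.

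Divide $\cM$ into ordered $G$-tuples $i=(i_1,\dots,i_G)$, which we call monomials. Divide these into $r$ pools of $2^Gct+1$ monomials each.

Given a pattern $\pi$, for each monomial $i$ and each $j\in[G]$ draw $y_{i_j,\Delta_j}$ once. Given this value, draw $r$ independent copies $z_{i_j}^1,\dots,z_{i_j}^r$ of $z_{i_j}$. Do this independently for different files, and let $w_{i_j}^1,\dots,w_{i_j}^r$ be the resulting copies of $w_{i_j}$. Define the array
\[
\chi_i^\pi=\big(w_{i_1}^{\omega_1}\odot\cdots\odot w_{i_G}^{\omega_G}\big)_{\omega\in[r]^G}.
\]
For fixed $\pi$ these arrays are independent, and they lie in a space of dimension $r^G\lambda$.

Consider pool $u\in[r]$. For each subset $\Sigma\subseteq[G]$ in turn, apply Lemma \ref{lem:delta}(e) to the unused monomials of the pool, once for every pattern. Take the union of the $c$ sets obtained, and enlarge it to a set $J_\Sigma$ of exactly $ct$ unused monomials. In the end one monomial $i^*$ is left. By Lemma \ref{lem:delta}(a),
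\begin{equation}\label{eq:absorb}
\delta\Big(\chi^\pi_{i^*};\sum_{i\in J_\Sigma}\chi_i^\pi\Big)\le\frac{r^G\lambda}{t}=\frac{\lambda}{r^2}\qquad\text{for all }\pi,\Sigma.
\end{equation}
After renumbering the candidates, we may write
\[
\phi^{(u)}=\sum_{\Sigma\subseteq[G]}(-1)^{|\Sigma|}\sum_{i\in J_\Sigma}x_{i_1}\cdots x_{i_G},\qquad
\mathbf v_u^\pi=\sum_{\Sigma\subseteq[G]}(-1)^{|\Sigma|}\sum_{i\in J_\Sigma}\chi_i^\pi.
\]
Let $v_u$ be the restriction of $\V^{(u)}$ to $\Omega$.

\subsubsection*{Step 2. Noise hidden by the array}
For the leftover monomial $i^*$ of pool $u$, let $\xi_u^\pi$ be the entrywise product of $G$ independent vectors with laws $\mathcal L_{i^*_j,\Delta_j}$, $j\in[G]$. Let $\eta_u^\pi$ be a sum of $r$ independent copies of $\xi_u^\pi$.

Fix a cell $\omega\in[r]^G$. For each $j$ draw one more conditionally independent copy $w^0_{i^*_j}$. Let $\chi^\Sigma$ arise from $\chi^\pi_{i^*}$ by replacing $w^{\omega_j}_{i^*_j}$ with $w^0_{i^*_j}$ for all $j\in\Sigma$. Each $\chi^\Sigma$ has the law of $\chi^\pi_{i^*}$. By multilinearity, $\sum_\Sigma(-1)^{|\Sigma|}\chi^\Sigma$ is zero outside the cell $\omega$. In that cell it equals
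\[
\big(w^{\omega_1}_{i^*_1}-w^0_{i^*_1}\big)\odot\cdots\odot\big(w^{\omega_G}_{i^*_G}-w^0_{i^*_G}\big),
\]
which has the law of $\xi_u^\pi$. Since $\delta(-\xi;-Z)=\delta(\xi;Z)$, Lemma \ref{lem:delta}(c) and \eqref{eq:absorb} give
\[
\delta\Big(\sum_\Sigma(-1)^{|\Sigma|}\chi^\Sigma;\mathbf v_u^\pi\Big)\le 2^G\lambda/r^2.
\]
Let $\boldsymbol\eta_u$ be an array whose $r^G$ cells are independent copies of $\eta_u^\pi$. It is a sum of $r^{G+1}$ independent one-cell arrays of the kind just considered. By Lemma \ref{lem:delta}(b),
\begin{equation}\label{eq:hide}
\delta(\boldsymbol\eta_u;\mathbf v_u^\pi)\le2^Gr^{G-1}\lambda.
\end{equation}

\subsubsection*{Step 3. Counting answers on the grid}
Fix $\cS$ with $|\cS|\le s$. Call $\pi$ \emph{admissible} if $\mathcal T=\cS\setminus(\Delta_1\cup\dots\cup\Delta_G)$ has at most $T$ elements. We claim that every admissible $\pi$ satisfies
\begin{equation}\label{eq:grid}
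\sum_{u\in[r]}\delta(\eta_u^\pi;v_u|O_u)\le2^G\lambda+h.
\end{equation}
For each $\omega\in[r]^G$, form the files and storage determined by a common $z_0$ and the copies $z_{i_j}^{\omega_j}$. Each of these instances has the original law. In instance $\omega$, the value of $v_u$ is cell $\omega$ of $\mathbf v_u^\pi$. By user-privacy, we can couple $\mathbf Q=(\q^{(1)},\dots,\q^{(r)})$ so that $\q_{\mathcal T}^{(1)}=\dots=\q_{\mathcal T}^{(r)}$. Take $\mathbf Q$, one common $\cF$, and the arrays $\boldsymbol\eta_1,\dots,\boldsymbol\eta_r$ independent of each other and of the instances.

Let $\mathbf A$ collect the answers of $\cS$ to every request $u$ in every instance $\omega$. The answer of a server in $\mathcal T$ does not depend on $u$. By Lemma \ref{lem:sep}(ii), the answer of a server in $\Delta_j$ does not depend on $\omega_j$. So each server contributes at most $r^G$ answers, and $H(\mathbf A|\mathbf Q)\le r^Gh$.

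Write $\boldsymbol\eta=(\boldsymbol\eta_u)_u$ and $\mathbf v=(\mathbf v_u^\pi)_u$. The $r^{G+1}$ cells of $\boldsymbol\eta$ are independent, so mutual information is superadditive over them. Hence
\begin{align*}
r^G\sum_u\delta(\eta_u^\pi;v_u|O_u)&\le I(\boldsymbol\eta;\boldsymbol\eta+\mathbf v,\mathbf A,\mathbf Q)\\
&\le I(\boldsymbol\eta;\boldsymbol\eta+\mathbf v)+H(\mathbf A|\mathbf Q)\\
&\le\sum_u\delta(\boldsymbol\eta_u;\mathbf v_u^\pi)+r^Gh.
\end{align*}
The last step uses that the pools are disjoint, so the $\mathbf v_u^\pi$ are independent. Now \eqref{eq:hide} gives \eqref{eq:grid}.

\subsubsection*{Step 4. Combining the patterns}
Fix $u$, with leftover monomial $i^*$. We show that a uniform vector of $\Fq^\Omega$ is a sum of $\kappa=2^{G-1}(d+1)^G$ possibly dependent vectors with the laws of $\xi_u^{\pi_1},\dots,\xi_u^{\pi_\kappa}$. Here $\pi_1,\dots,\pi_\kappa$ are admissible patterns that depend only on $\cS$.

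Build a tree of depth $G$. At a node where $\Delta_1,\dots,\Delta_{j-1}$ have been chosen, fix a set $\Gamma_j$ of $d+1$ servers containing as many uncovered servers of $\cS$ as possible. Branch over $n_j\in\Gamma_j$ and put $\Delta_j=\Gamma_j\setminus n_j$. If $a$ servers were uncovered before this step, at most $\max\{a-d,1\}$ are uncovered after it. At a leaf at most $\max\{|\cS|-Gd,1\}\le T$ remain. Thus every leaf is an admissible pattern.

Let $\mathbf a_1,\dots,\mathbf a_G$ be independent and uniform on $\Fq^\Omega$. By Lemma \ref{lem:sep}(iii), for each $j$ and each $\Gamma$ we can sample, conditionally on $\mathbf a_j$, a decomposition
\[
\mathbf a_j=\sum_{n\in\Gamma}\psi_{j,\Gamma,n},\qquad\psi_{j,\Gamma,n}\sim\mathcal L_{i^*_j,\Gamma\setminus n}.
\]
Do so independently for different $j$. Expanding along the tree gives
\begin{equation}\label{eq:tree}
\mathbf a_1\odot\cdots\odot\mathbf a_G=\sum_{\text{leaves}}\psi_{1,\Gamma_1,n_1}\odot\cdots\odot\psi_{G,\Gamma_G,n_G},
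\end{equation}
and the term of leaf $\pi$ has the law of $\xi_u^\pi$. Next, with $\mathbf 1$ the all-one vector, expand
\[
\mathbf a_1=\mathbf a_1\odot\big(\mathbf a_2+(\mathbf 1-\mathbf a_2)\big)\odot\cdots\odot\big(\mathbf a_G+(\mathbf 1-\mathbf a_G)\big).
\]
Each of the $2^{G-1}$ terms has the law of the left side of \eqref{eq:tree}. Decomposing each term, conditionally on its value, gives the required sum.

Let $\eta$ be a sum of independent copies of $\eta_u^{\pi_1},\dots,\eta_u^{\pi_\kappa}$, independent of $(v_u,O_u)$. Lemma \ref{lem:delta}(c),(d) give
\[
\lambda-H(\eta)=\delta(\mathbf a_1;\eta)\le\sum_{k\in[\kappa]}\delta(\xi_u^{\pi_k};\eta_u^{\pi_k})\le\kappa\lambda/r.
\]
By Lemma \ref{lem:delta}(b),
\[
H(\V^{(u)}|O_u)\ge H(v_u|O_u)=H(v_u+\eta|O_u)-\delta(\eta;v_u|O_u)\ge H(\eta)-\sum_{k\in[\kappa]}\delta(\eta_u^{\pi_k};v_u|O_u).
\]
Averaging over $u$ and using \eqref{eq:grid}, we obtain
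\[
\frac1r\sum_{u\in[r]}\df(u,\cS)\le\frac{LK+\kappa\big((2^G+1)\lambda+h\big)}{r}.
\]
This settles C1 and C2.

\subsubsection*{Case C3}
Number the candidates so that $\phi^{(m)}=x_m$ for $m\in[M]$. Enlarging $\cS$ cannot decrease $\df(m,\cS)$, so assume that $\cS$ contains a set $\Gamma$ of $d+1$ servers. Then $\mathcal R=\cS\setminus\Gamma$ has at most $T-1$ elements.

Let $J$ be a set of $a$ files, with contents $\W^J$. Couple $\mathbf Q=(\q^{(m)})_{m\in J}$ so that these queries agree on $\mathcal R$ and are independent given their common part. For $n\in\Gamma$, let $\mathbf Q_n$ and $\mathbf A_n$ be the lists of the $a$ queries and $a$ answers of server $n$. Since $|\mathcal R\cup\{n\}|\le T$, the law of $\mathbf Q_n$ depends on $J$ only through $a$. Put
\[
\iota_n(J)=I(\W^J;\mathbf A_n\,|\,\y_{\Gamma\setminus n},\mathbf Q_n,\cF).
\]
The files are independent, and each server in $\mathcal R$ gives only one answer. Therefore
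\begin{equation}\label{eq:pir1}
\sum_{m\in J}\df(m,\cS)\le I(\W^J;A_{\mathcal R},\mathbf A_\Gamma\,|\,\mathbf Q,\cF)\le h+\sum_{n\in\Gamma}I(\W^J,\y_{\Gamma\setminus n};\mathbf A_n\,|\,\mathbf Q,\cF)=h+\sum_{n\in\Gamma}\iota_n(J).
\end{equation}
The middle step is the chain rule, as $\mathbf A_{\Gamma\setminus n}$ is a function of $(\y_{\Gamma\setminus n},\mathbf Q,\cF)$. The last step holds because, by Lemma \ref{lem:basic}, $\mathbf A_n$ and $\y_{\Gamma\setminus n}$ are independent given $(\mathbf Q,\cF)$.

Let $J_1,\dots,J_r$ be disjoint sets of $a$ files. All $\iota_n(J_i)$ can be computed with the same pair $(\mathbf Q_n,\mathbf A_n)$, and $H(\mathbf A_n|\mathbf Q_n)\le ah_n$. Subadditivity of conditional entropy gives
\begin{equation}\label{eq:pir2}
\sum_{i\in[r]}\iota_n(J_i)\le\sum_{i\in[r]}H(\W^{J_i}|\y_{\Gamma\setminus n})-H(\W^{J_1\cup\dots\cup J_r}|\y_{\Gamma\setminus n})+ah_n.
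\end{equation}
Let $g_n(a)\in[0,LK]$ be the average of $H(\W^J|\y_{\Gamma\setminus n})/a$ over all $J$ of size $a$. Averaging \eqref{eq:pir1} and \eqref{eq:pir2} over the sets of files yields, for $ra\le M$,
\[
\frac1M\sum_{m\in[M]}\df(m,\cS)\le\frac ha+\frac hr+\sum_{n\in\Gamma}\big(g_n(a)-g_n(ra)\big).
\]
Now average over $a=r,r^2,\dots,r^r$. The last sum telescopes, so the left side is at most $(2h+(d+1)LK)/r$.
\end{IEEEproof}

\subsection{Optimal PPC Rate and Secrecy Rate}
\begin{Theorem}\label{thm:conv}
Assume C1, C2 or C3, and let $M$ be sufficiently large in terms of $N$ and $G$. Every scheme, even without server-privacy, satisfies
\[
R_p\le\frac{\max\{E,0\}}{N-U}+O(\varepsilon_M).
\]
If $X=0$ and $E\ge1$, every scheme with server-privacy, whatever its PPC rate, satisfies
\[
R_s\ge\frac sE-O(\varepsilon_M).
\]
\end{Theorem}
\begin{IEEEproof}
Take the largest $r$ allowed in Lemma \ref{lem:key}, so that $1/r=O(\varepsilon_M)$. Fix the candidate it provides and drop the superscript $u$. Put $\epsilon=C(LK+h)/r$ and $E^+=\max\{E,0\}$. Let $\cS\subseteq\mathcal N\subseteq[N]$ with $|\mathcal N|=N'$ and $|\cS|=N'-E^+\le s$. Lemmas \ref{lem:basic} and \ref{lem:key} give
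\begin{equation}\label{eq:cut}
LK-\epsilon\le H(\V|A_\cS,\q)\le H(A_{\mathcal N}|\q)-H(A_\cS|\q)\le\sum_{n\in\mathcal N\setminus\cS}h_n.
\end{equation}

\subsubsection*{PPC Rate}
Averaging \eqref{eq:cut} over $(\cS,\mathcal N)$ gives $LK-\epsilon\le E^+h/N$. With \eqref{eq:D}, this becomes
\[
\Big(1-\frac Cr\Big)LK\le\Big(E^++\frac{CN}r\Big)\frac{D}{N-U},
\]
which is the first claim.

\subsubsection*{Secrecy Rate}
Let $X=0$. Any $K$ servers determine $\W$ and hold entropy at most $H(\W)$, so the storage is a function of $\W$. By server-privacy, every set $\mathcal A$ of servers satisfies
\begin{equation}\label{eq:rand}
H(A_{\mathcal A}|\V,\q)=H(A_{\mathcal A}|\W,\q)\le H(\cF).
\end{equation}
In particular $h_n\le LK+H(\cF)$. We may assume $R_s\le s/E\le N$, and then $\epsilon=O(LK/r)$.

Let $H_j$ be the average of $H(A_{\mathcal A}|\q)$ over sets of size $j$. Han's inequality gives $H_{s+E}/(s+E)\le H_s/s$. Averaging \eqref{eq:cut} therefore gives $LK-\epsilon\le(E/s)H_s$. On the other hand, \eqref{eq:key} implies $I(\V;A_\cS|\q)\le\epsilon$ for $|\cS|=s$, so $H_s\le H(\cF)+\epsilon$ by \eqref{eq:rand}. Hence $H(\cF)\ge(s/E)(LK-\epsilon)-\epsilon$.
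\end{IEEEproof}

Call a nonnegative pair $(R_p,R_s)$ \emph{asymptotically achievable} if, for every $\epsilon>0$ and all large $M$, some scheme for all polynomials of degree at most $G$ has PPC rate at least $R_p-\epsilon$ and secrecy rate at most $R_s+\epsilon$.

\begin{Corollary}\label{cor:region}
Let $E\ge1$ and $q\ge N+\max\{K,E\}$. Allow all linear and all file-by-file storage codes, and all storage codes if $G=1$. Then $(R_p,R_s)$ is asymptotically achievable if and only if
\[
R_p\le1-\frac{G(K+X-1)+T+2B}{N-U}\qquad\text{and}\qquad
R_s\ge\begin{cases}s/E,&X=0,\\0,&X\ge1.\end{cases}
\]
\end{Corollary}
\begin{IEEEproof}
Necessity is Theorem \ref{thm:conv}. For sufficiency, use standard rounds if $X=0$ and Scheme 2 if $X\ge1$.
\end{IEEEproof}

\begin{Remark}\label{rem:rep}
The condition $K+X\ge2$ in Theorem \ref{thm:ach} is needed, as expected from the capacity of replicated symmetric PIR. Let $K=1$ and $X=0$, and let $x_1,x_2$ be candidates. When $x_2$ is requested, server-privacy makes the queries and answers of any $T$ servers independent of $\W^{(1)}$. By user-privacy the same holds when $x_1$ is requested. Given the queries of these servers, the other queries are independent of their answers and of the files. So \eqref{eq:cut} holds with $\epsilon=0$, and $R_p\le\max\{E,0\}/(N-U)$ for every $M\ge2$.
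\end{Remark}

\section{Performance Comparison}\label{sec:comp}
Table \ref{tab:comp} compares our results with those of \cite{Zhu}.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\caption{Symmetric PPC with $E\ge1$ and $q\ge N+\max\{K,E\}$. Optimality is in the sense of Corollary \ref{cor:region}.}\label{tab:comp}
\begin{tabular}{|l|c|c|}
\hline
&Achieved in \cite{Zhu}&This paper\\\hline
PPC rate, $M\to\infty$&$E/(N-U)$&proved optimal\\\hline
PPC rate, finite $M$, $K+X\ge2$&$E/(N-U)$&strictly higher\\\hline
Secrecy rate, $X=0$, $M\to\infty$&$s/E$&proved optimal\\\hline
Secrecy rate, $X\ge1$, any $M$&$s/E$&approaches $\frac sE\max\{0,1-\frac{ME}{K\nu}\}$\\\hline
\end{tabular}
\end{table}

\begin{enumerate}
\item For PIR with $E\ge1$, case C3 and the scheme of \cite{JJ} show that the asymptotic capacity is $1-\frac{K+X+T+2B-1}{N-U}$. Unlike the general-parameter converses of \cite{Holz,SZ}, this needs no linearity, rank condition or separate encoding. Those papers give exact finite-$M$ values within their classes of schemes, which our bound does not.
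\item The gain of Scheme 1 always exists but is small. The gain of Scheme 3 can be large when $M$ and $E$ are small. In the example of Section \ref{sec:schemes} with $N=16$ in place of $21$, it achieves $4/25$, against $1/15$ in \cite{Zhu}. It also has positive rate when $-d<E\le0$ and $N'>d$, where the scheme of \cite{Zhu} does not apply.
\item Our schemes use longer files than that of \cite{Zhu}, and Schemes 1 and 3 can use more common randomness. Scheme 2 spends the storage noise as a one-time pad, so its guarantee covers one computation per encoding.
\end{enumerate}

\section{Conclusion}\label{sec:concl}
We determined the asymptotically optimal PPC rate and secrecy rate of symmetric PPC from linear or file-by-file MDS storage. The PPC rate of \cite{Zhu} is the best that can be guaranteed for all numbers of files, although for each finite number it can be exceeded unless the storage is plain replication. The secrecy rate of \cite{Zhu} is asymptotically optimal exactly when $X=0$.

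Two questions are not answered here. One is the exact capacity for finite $M$. The other is whether, for $G\ge2$, the converse extends to storage codes that are nonlinear and also mix different files.

\appendix[Proof of Lemma \ref{lem:sep}]
\subsubsection*{File-by-File Storage}
Take any $\cM$ of size $m_0$ and let $\Omega$ contain all positions. Put $z_m=(\W^{(m)},y_{m,1},\dots,y_{m,N})$, and let $z_0$ collect the tuples of the other files. Then (i) and (ii) hold.

Fix $m$ and $\Gamma$. By Lemma \ref{lem:basic}, the shares $y_{m,n}$, $n\in\Gamma$, are independent. Also $H(\W^{(m)}|y_{m,\Gamma})=H(\W^{(m)}|\y_\Gamma)=0$, so $w_m$ is a function of these shares. Replace the shares one at a time by independent copies, and let $\psi_n$ be the change in $w_m$ when share $n$ is replaced. Then $\psi_n\sim\mathcal L_{m,\Gamma\setminus n}$. The sum of the changes is the difference of two independent uniform vectors, which proves (iii).

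\subsubsection*{Linear Storage}
Regard $\W^{(m)}$ and $\y_n$ as linear maps on a space $\mathcal D$. Fix $\Gamma$ of size $d+1$. By Lemma \ref{lem:basic}, the values of the maps $\y_n$, $n\in\Gamma$, can be prescribed independently within their images. Hence $\mathcal D=\sum_{n\in\Gamma}\ker\y_{\Gamma\setminus n}$. Choose linear maps $p_{\Gamma,n}:\mathcal D\to\ker\y_{\Gamma\setminus n}$ whose sum over $n\in\Gamma$ is the identity.

For a set $J$ of $m_0-1$ files, let
\[
\mathcal C_J=\{z\in\mathcal D:\ \W^{(m')}(p_{\Gamma,n}z)=0\text{ for all }m'\in J\text{ and all }\Gamma,n\}.
\]
Its codimension is at most $N2^Nm_0LK$. The map $\W$ is onto, and $\W(\mathcal C_J)\subseteq\prod_m\W^{(m)}(\mathcal C_J)$. Therefore
\[
\sum_{m\in[M]}\codim\W^{(m)}(\mathcal C_J)\le N2^Nm_0LK.
\]
Choose $\cM$ uniformly among the sets of size $m_0$, and $m$ uniformly in $\cM$. Given $\cM\setminus m$, the index $m$ is uniform over at least $M/2$ files. So some $\cM$ satisfies
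\[
\sum_{m\in\cM}\codim\W^{(m)}(\mathcal C_{\cM\setminus m})\le N2^{N+1}m_0^2LK/M.
\]
A subspace of codimension $k$ projects onto some set of all but $k$ coordinates. Choose such a set for each $m\in\cM$, and let $\Omega$ be their intersection. Then (i) holds, and each $\W^{(m)}(\mathcal C_{\cM\setminus m})$ projects onto $\Fq^\Omega$.

For $m\in\cM$, put $\mathcal D_m=\bigcap_{m'\in\cM\setminus m}\ker\W^{(m')}$. Since $\W$ is onto, these subspaces sum to $\mathcal D$. Let $z_0$ be constant, and let the $z_m$ be independent and uniform on $\mathcal D_m$. Then $z=\sum_mz_m$ is uniform on $\mathcal D$. We have $\W^{(m)}(z)=\W^{(m)}(z_m)$ and $\y_n(z)=\sum_m\y_n(z_m)$. Thus (ii) holds with $y_{m,n}=\y_n(z_m)$.

Finally, $\mathcal L_{m,\Delta}$ is uniform on the projection to $\Omega$ of $\W^{(m)}(\mathcal D_m\cap\ker\y_\Delta)$. If $z\in\mathcal C_{\cM\setminus m}$, then $p_{\Gamma,n}z\in\mathcal D_m\cap\ker\y_{\Gamma\setminus n}$, and these vectors sum to $z$ as $n$ runs over $\Gamma$. The subspaces supporting the laws $\mathcal L_{m,\Gamma\setminus n}$ therefore sum to $\Fq^\Omega$. Independent vectors $\psi_n$ with these laws have a uniform sum, which proves (iii).

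\begin{thebibliography}{99}
\bibitem{MM} M. Mirmohseni and M. A. Maddah-Ali, ``Private function retrieval,'' in \emph{Proc. IWCIT}, 2018.
\bibitem{SJpc} H. Sun and S. A. Jafar, ``The capacity of private computation,'' \emph{IEEE Trans. Inf. Theory}, 2019.
\bibitem{Chor} B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan, ``Private information retrieval,'' \emph{J. ACM}, 1998.
\bibitem{Karpuk} D. Karpuk, ``Private computation of systematically encoded data with colluding servers,'' arXiv:1801.02194.
\bibitem{Obead} S. A. Obead, H.-Y. Lin, E. Rosnes, and J. Kliewer, ``Private function computation for noncolluding coded databases,'' arXiv:2003.10007.
\bibitem{RK} N. Raviv and D. A. Karpuk, ``Private polynomial computation from Lagrange encoding,'' arXiv:1812.04142.
\bibitem{Zhu} J. Zhu, Q. Yan, X. Tang, and S. Li, ``Symmetric private polynomial computation from Lagrange encoding,'' arXiv:2010.09326.
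\bibitem{LCC} Q. Yu, S. Li, N. Raviv, S. M. M. Kalan, M. Soltanolkotabi, and S. Avestimehr, ``Lagrange coded computing: Optimal design for resiliency, security, and privacy,'' in \emph{Proc. AISTATS}, 2019.
\bibitem{FGHK} R. Freij-Hollanti, O. W. Gnilke, C. Hollanti, and D. A. Karpuk, ``Private information retrieval from coded databases with colluding servers,'' \emph{SIAM J. Appl. Algebra Geom.}, 2017.
\bibitem{Taj} R. Tajeddine, O. W. Gnilke, D. Karpuk, R. Freij-Hollanti, and C. Hollanti, ``Private information retrieval from coded storage systems with colluding, Byzantine, and unresponsive servers,'' arXiv:1806.08006.
\bibitem{JJ} Z. Jia and S. A. Jafar, ``$X$-secure $T$-private information retrieval from MDS coded storage with Byzantine and unresponsive servers,'' arXiv:1908.10854.
\bibitem{BUbyz} K. Banawan and S. Ulukus, ``The capacity of private information retrieval from Byzantine and colluding databases,'' arXiv:1706.01442.
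\bibitem{JSJ} Z. Jia, H. Sun, and S. A. Jafar, ``Cross subspace alignment and the asymptotic capacity of $X$-secure $T$-private information retrieval,'' arXiv:1808.07457.
\bibitem{BUcoded} K. Banawan and S. Ulukus, ``The capacity of private information retrieval from coded databases,'' arXiv:1609.08138.
\bibitem{SZ} R. Sun and Y. Zhang, ``The capacity of private information retrieval from coded storage systems with colluding, robust and Byzantine servers,'' arXiv:2610.37412.
\bibitem{WS} Q. Wang and M. Skoglund, ``Symmetric private information retrieval from MDS coded distributed storage with non-colluding and colluding servers,'' \emph{IEEE Trans. Inf. Theory}, 2019.
\bibitem{Holz} L. Holzbaur, R. Freij-Hollanti, J. Li, and C. Hollanti, ``Towards the capacity of private information retrieval from coded and colluding servers,'' arXiv:1903.12552.
\bibitem{SJconj} H. Sun and S. A. Jafar, ``Private information retrieval from MDS coded data with colluding servers: Settling a conjecture by Freij-Hollanti et al.,'' \emph{IEEE Trans. Inf. Theory}, 2018.
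\bibitem{STXZ} R. Sun, R. Tao, J. Xu, and Y. Zhang, ``A disguise-and-squeeze PIR scheme for the MDS-TPIR setting and beyond,'' arXiv:2603.10769.
\bibitem{Xu} J. Xu, L. Shi, P. Lan, and W. Fang, ``Private information retrieval from joint systematic MDS-coded with non-colluding servers: Bounds and constructions,'' arXiv:2606.22802.
\bibitem{FIKW} I. Fosli, Y. Ishai, V. I. Kolobov, and M. Wootters, ``On the download rate of homomorphic secret sharing,'' in \emph{Proc. ITCS}, 2022, arXiv:2111.10126.
\bibitem{WSS} Q. Wang, H. Sun, and M. Skoglund, ``Symmetric private information retrieval with mismatched coded messages and randomness,'' in \emph{Proc. IEEE ISIT}, 2019.
\bibitem{TSC} C. Tian, H. Sun, and J. Chen, ``Capacity-achieving private information retrieval codes with optimal message size and upload cost,'' \emph{IEEE Trans. Inf. Theory}, 2019.
\bibitem{Beaver} D. Beaver, ``Efficient multiparty protocols using circuit randomization,'' in \emph{Proc. CRYPTO}, 1991.
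\bibitem{BNS} L. Babai, N. Nisan, and M. Szegedy, ``Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs,'' \emph{J. Comput. Syst. Sci.}, 1992.
\bibitem{BGKL} L. Babai, A. G\'al, P. G. Kimmel, and S. V. Lokam, ``Communication complexity of simultaneous messages,'' \emph{SIAM J. Comput.}, 2003.
\bibitem{BGILT} E. Boyle, N. Gilboa, Y. Ishai, H. Lin, and S. Tessaro, ``Foundations of homomorphic secret sharing,'' in \emph{Proc. ITCS}, 2018.
\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, ``Random walks on discrete groups: Boundary and entropy,'' \emph{Ann. Probab.}, 1983.
\end{thebibliography}
\end{document}
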